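\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{AssumptionT}{Assumption T}
\newtheorem*{Comments}{Comments}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\def\R{\mathbb R}
\def\TT{\mathbb T}
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\e{\varepsilon}
\def\o{\omega}
\def\s{\sigma}
\def\wt{\widetilde}
\def\wh{\widehat}

\begin{document}

\title{Lower Bounds for the Decay of Correlations in Open Sets of Smooth Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that polynomial decay of correlations can persist under perturbation. In the space of smooth maps of a manifold with corners which preserve two faces, we construct open sets where every map has a unique physical measure with an exact polynomial rate of mixing. The leading term of the correlations is the one predicted by renewal theory. The exponent depends continuously on the map and can take any positive value. As applications, we obtain open sets of diffeomorphisms of manifolds with corners, and of equivariant diffeomorphisms of spheres and tori, whose SRB measures satisfy polynomial upper and lower bounds of the same order. The slow mixing comes from a heteroclinic cycle between two uniformly hyperbolic sets, and no indifferent point is involved.
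\end{abstract}

\section{Introduction}

The aim of this paper is to show that a polynomial rate of mixing can be a stable property of a smooth dynamical system. We construct open sets of maps, and of diffeomorphisms, in which every element has a physical measure whose correlations decay like a power of $n$, with matching upper and lower bounds. All that we ask of a small perturbation is that it respect two boundary faces of the phase space, or two commuting reflections.

Young \cite{Yo} gave a general method for polynomial upper bounds. Sarig \cite{Sr} and Gou\"ezel \cite{Go} showed that these bounds are sharp, by expressing the leading term of the correlations through the tail of a return time. Hu and Vaienti \cite{HV} carried this theory to non-Markov maps in higher dimensions and asked for optimal rates in much larger classes of maps. Further classes were treated in \cite{BMT,EMV}, and diffeomorphisms in \cite{PSS,Bu}. In all these examples, billiards aside, the slow rate is produced by an indifferent point or set, which an arbitrarily small perturbation destroys. The critically intermittent random maps of \cite{AGH,HKR,KZ} also rest on an exact coincidence: a superattracting point is mapped onto a repelling one. Billiard flows with infinite horizon satisfy polynomial bounds for an open set of tables \cite{BBM}, but they have singularities. One may therefore ask whether, for smooth maps, polynomial decay is only a transitional phenomenon. As far as we know, no open set of smooth maps with a polynomial lower bound was known, with or without boundary or symmetry.

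We work in the setting of Kan's intermingled basins \cite{Ka} and Ilyashenko's thick attractors \cite{Il}, except that the boundary has a corner. There are two invariant faces $\{x_1=0\}$ and $\{x_2=0\}$, as in a population model with two species.

The \emph{first ingredient} is a \emph{heteroclinic cycle} between two hyperbolic sets $\Lambda_1,\Lambda_2$ in the corner. Near $\Lambda_1$ the coordinate $x_1$ grows and $x_2$ shrinks, and near $\Lambda_2$ the roles are exchanged. The connections lie in the faces, so they persist. An orbit which spends a long time $t$ near $\Lambda_i$ and then follows the cycle spends a time close to $\rho_it$ near the other set, where $\rho_i>1$ is a ratio of Lyapunov exponents.

The \emph{second ingredient} is \emph{chaotic switching}. On leaving $\Lambda_i$, an orbit either follows the cycle or is sent back to the bulk of the phase space, and the choice is made by a strongly expanding variable. If it follows the cycle with probability $p_i$, then $k$ turns have probability about $(p_1p_2)^k$ and last about $(\rho_1\rho_2)^k$. This suggests return time tails $n^{-\beta}$, with
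\begin{equation}\label{beta}
\beta=-\frac{\log(p_1p_2)}{\log(\rho_1\rho_2)}.
\end{equation}

The \emph{third ingredient} is a quantitative form of \emph{aperiodicity}. For a perturbed map the switching probability depends on the phase at which the orbit leaves $\Lambda_i$, and any persistent error in $p_i$ changes the exponent. We show that the phase is forgotten at a polynomial rate, for every map in the open set.

Robust cycles between chaotic sets were introduced in \cite{DFG} under the name of cycling chaos; see also \cite{AR}. Power laws created by geometric growth with random interruptions go back to Kesten \cite{Ke}. They underlie critical intermittency, and the polling systems of \cite{MMPP} are a close probabilistic relative of our model. We use standard pairs and coupling in the manner of Dolgopyat \cite{Do}, a classical coupling of renewal processes \cite{Li}, and a quantitative version of the Choquet--Deny argument \cite{CD}. We do not need a Young tower or norm estimates for renewal operators: the asymptotic formula is derived from the coupling.

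We stress that our sets are open among the maps which preserve the faces, or which commute with the reflections. Whether polynomial decay can hold on an open set of diffeomorphisms of a closed manifold, with no constraint at all, is not decided here.

\section{Assumptions and statements of results}

Let $m\ge4$, let $W$ be the closed unit ball of $\R^{m-4}$, and put
$$
Z=[-8,8]\times[0,2]^2\times W,\qquad X=\TT\times Z,\qquad \TT=\R/\mathbb Z .
$$
Points of $X$ are written $(\theta,z)$ with $z=(s,x_1,x_2,w)$, and $|z|$ is the largest of $|s|,|x_1|,|x_2|,|w|$. Let $\mathcal F$ be the space of $C^3$ maps of $X$ which send each of the faces $\{x_1=0\}$ and $\{x_2=0\}$ into itself, with the $C^3$ topology. We write $\|\cdot\|_\alpha$ for the H\"older norm of exponent $\alpha\in(0,1]$, and $a_n\approx b_n$ if $a_n/b_n$ lies between two positive constants. For an invariant probability $\mu$ we set
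$$
\Cov(f,g\circ T^n)=\int f\cdot g\circ T^n\,d\mu-\int f\,d\mu\int g\,d\mu .
$$

\begin{TheoremA}
For every $\beta_0>1$ there are an open set $\mathcal U\subset\mathcal F$ and a continuous function $\beta:\mathcal U\to(1,\infty)$, taking the value $\beta_0$, such that every $T\in\mathcal U$ has an invariant probability $\mu$ with the following properties, where $\beta=\beta(T)$.
\begin{enumerate}
\item[\rm(i)] {\rm(Physical measure)} The basin of $\mu$ has full Lebesgue measure in $X$. The measure $\mu$ is an average of absolutely continuous measures on uniformly expanded curves. It has one positive Lyapunov exponent, and the others are negative.
\item[\rm(ii)] {\rm(Upper bound)} For all $\alpha$-H\"older functions $f,g$,
$$
|\Cov(f,g\circ T^n)|\le C\|f\|_\alpha\|g\|_\alpha\,n^{-(\beta-1)}.
$$
\item[\rm(iii)] {\rm(Leading term)} Let $\wh X=\{x_1,x_2\ge r_0\}$, with $0<r_0\le1/2$, and let $\wh\tau$ be the first return time to $\wh X$. Then
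$$
\Sigma_n:=\sum_{k>n}\mu\bigl(\wh X\cap\{\wh\tau>k\}\bigr)\approx n^{-(\beta-1)}.
$$
For every $q\in(1,\beta)$ and all $\alpha$-H\"older $f,g$ supported in $\wh X$,
$$
\Bigl|\Cov(f,g\circ T^n)-\Sigma_n\int f\,d\mu\int g\,d\mu\Bigr|\le C\|f\|_\alpha\|g\|_\alpha F_q(n),
$$
where $F_q(n)=n^{-q}+n^{-(2q-2)}$.
\end{enumerate}
\end{TheoremA}

\begin{Comments}\rm
\begin{enumerate}
\item For $q$ close to $\beta$ we have $F_q(n)=o(\Sigma_n)$. Hence $\Cov(f,g\circ T^n)\approx n^{-(\beta-1)}$ for large $n$, whenever $f,g$ vanish near the faces and have positive means.
\item If $\beta<2$, the Birkhoff sums of such a function have variance of order $n^{3-\beta}$. So anomalous diffusion is also stable.
\item Being open, $\mathcal U$ contains real analytic maps.
\end{enumerate}
\end{Comments}

The set $\mathcal U$ is a neighborhood of an explicit map, which we now describe. For $i\in\{1,2\}$ put $i'=3-i$, and let $\s_1=1$, $\s_2=-1$. Fix the following $C^\infty$ functions.
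\begin{itemize}
\item A nondecreasing $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
\item A nondecreasing $\Gamma$, with $\Gamma(t)=t$ for $t\le1/2$ and $\Gamma(t)=1$ for $t\ge3/2$.
\item $a(\theta)=3+\cos2\pi\theta$.
\item $b:\TT\to[-1,1]$ and $b_*:\TT\to[1,3]$ such that, for four disjoint arcs $I_0,I_0',I_1,I_2$, we have $(b,b_*)=(0,1)$ on $I_0$, $(b,b_*)=(0,3)$ on $I_0'$, and $b=\s_i$ on $I_i$.
\end{itemize}
Set
$$
\eta_i=\chi(\s_is-b_*(\theta)),\qquad \xi_i=\chi(4x_i-2),\qquad \zeta_i=\chi(\s_is-5).
$$
Given an even integer $d$ and $\rho>1$, the \emph{model} is $T_\rho(\theta,z)=(d\theta,G(\theta,z))$, where $G=(s',x_1',x_2',0)$ and
\begin{equation}\label{model}
\begin{split}
s'&=7\sum_{i=1,2}\eta_i\bigl((1-\xi_i)\s_i+\xi_ib\bigr)+7(1-\eta_1-\eta_2)\,\xi_1\xi_2\,b,\\
x_i'&=\Gamma(x_ie^{a})^{1-\zeta_{i'}}\,(x_ie^{-\rho a})^{\zeta_{i'}} .
\end{split}
\end{equation}
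The ratios $x_i'/x_i$ are smooth and positive on $X$. The model has three simple regimes:
\begin{enumerate}
\item[(M1)] if $\s_is\ge6$ and $x_i\le e^{-5}$, then $s'=7\s_i$, $x_i'=x_ie^a$ and $x_{i'}'=x_{i'}e^{-\rho a}$;
\item[(M2)] if $|s|\le1$ and $\min(x_1,x_2)\le1/2$, then $s'=0$ and $x_j'=\Gamma(x_je^a)$ for $j=1,2$;
\item[(M3)] if $|s|\le1$ and $x_1,x_2\ge3/4$, then $s'=7b$ and $x_1'=x_2'=1$.
\end{enumerate}
We will also use the following fact.
\begin{enumerate}
\item[(M4)] If $\s_{i'}s\le5$, then $x_i'=\Gamma(x_ie^a)$. In particular $x_i'\ge\min(e^2x_i,1/2)$, and $x_i'=1$ if $x_i\ge1/4$.
\end{enumerate}

\begin{AssumptionT}
\begin{enumerate}
\item[\rm(a)] {\rm(Invariant faces)} The map $T:X\to X$ has the form
$$
T(\theta,z)=\bigl(d\theta+\varphi_0,\ S,\ x_1e^{\varphi_1},\ x_2e^{\varphi_2},\ V\bigr),
$$
where $\varphi_0,\varphi_1,\varphi_2,S,V$ are $C^{1,1}$ functions of $(\theta,z)$.
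\item[\rm(b)] {\rm(Closeness)} These functions differ from those of $T_\rho$ by at most $1/d$ in the $C^{1,1}$ norm.
\item[\rm(c)] {\rm(Normalization)} $\varphi_0(0,z)=0$ for all $z$.
\end{enumerate}
\end{AssumptionT}

We will see that (c) is only a choice of coordinates. The restriction of such a map to the corner $\{x_1=x_2=0\}$ has a uniformly hyperbolic attractor $\Lambda_i$ near $s=7\s_i$, with SRB measure $\nu_i$. We put
\begin{equation}\label{rhoi}
\rho_i=-\int\varphi_{i'}\,d\nu_i\Big/\int\varphi_i\,d\nu_i .
\end{equation}
We denote by $p_i$ the limiting probability that a long visit to $\Lambda_i$ is followed by a visit to $\Lambda_{i'}$. It is defined precisely, and shown to exist, in Proposition~\ref{Pphase}.

\begin{TheoremB}
Let $R\subset(1,\infty)$ be a compact interval and let $d$ be a sufficiently large even integer. Suppose that $T$ satisfies Assumption T for some $\rho\in R$, and define $\beta$ by \eqref{beta}. If $\beta>1$, then $T$ has an invariant probability with the properties {\rm(i)--(iii)} of Theorem A.
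\end{TheoremB}

In our last result, $\mathbb Z_2\times\mathbb Z_2$ acts on $\R^m$ by changing the signs of the last two coordinates.

\begin{TheoremC}
Let $m\ge7$ and let $J\subset(1,\infty)$ be a nonempty open interval. Consider either
\begin{enumerate}
\item[\rm(a)] the space of all $C^3$ diffeomorphisms of a compact $m$-manifold with corners which has a corner of codimension two, or
\item[\rm(b)] the space of equivariant $C^3$ diffeomorphisms of a closed $m$-manifold with a smooth action of $\mathbb Z_2\times\mathbb Z_2$ which, near some point, is conjugate to the action above near $0$; for example $S^m$ or $\TT^m$.
\end{enumerate}
This space contains a nonempty open set of diffeomorphisms which map a copy of $X$ into itself and satisfy there {\rm(i)--(iii)} of Theorem A, with $\beta\in J$.
\end{TheoremC}

\section{Standard pairs}\label{Spairs}

In Sections~\ref{Spairs} to \ref{Sdecay}, $T$ satisfies Assumption T with $\rho\in R$, the integer $d$ is large, and $\e=d^{-1/2}$. The positive constants $C,c,K,\dots$ do not depend on $T$ or $\rho$. In the present section they do not depend on $d$ either; afterwards they may, unless we say otherwise.

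\subsection{A Markov chain.}
A \emph{standard pair} $\o=(\gamma,h)$ consists of a curve $\gamma=(s,x_1,x_2,w):[0,1]\to Z$ and a probability density $h$ on $[0,1]$, such that:
\begin{itemize}
\item each $x_j$ is either positive or identically zero;
\item the derivatives of $s$, of $w$ and, when $x_j>0$, of $\log x_j$ are bounded by $\e$ and are $\e$-Lipschitz;
\item $\log h$ is $\e$-Lipschitz.
\end{itemize}
We identify $\o$ with the measure $h\,d\theta$ on the graph of $\gamma$. The pair is \emph{interior} if $x_1,x_2>0$. A condition holds \emph{along} $\o$ if it holds at every point of $\gamma$.

By Assumption T(c), $\theta\mapsto d\theta+\varphi_0(\theta,\gamma(\theta))$ maps $[0,1]$ diffeomorphically onto $[0,d]$. For a \emph{letter} $k\in\{0,\dots,d-1\}$, let $\psi_k(\theta)$ be the preimage of $k+\theta$. Then $T_*\o=\sum_k\pi_k\,\o^{k}$, where the \emph{child} $\o^k=(\gamma_k,h_k)$ is given by
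$$
(\theta,\gamma_k(\theta))=T(\psi_k\theta,\gamma(\psi_k\theta)),\qquad \pi_kh_k=(h\circ\psi_k)\,\psi_k' .
$$
We say that the letter $k$ is \emph{in} an arc $I$ if $\psi_k[0,1]\subset I$.

For two pairs $\o,\wt\o$ we put $r=\|\gamma-\wt\gamma\|_\infty$ and, if they are interior, $\Delta_j=\log x_j-\log\wt x_j$. We will use the distances
$$
D_0=r^{1/4}+[\log h-\log\wt h]_{1/2},\qquad L_j=\|\Delta_j\|_\infty^{1/4},
$$
$$
D_j=D_0+L_j\quad(j=1,2),\qquad D=D_0+L_1+L_2,
$$
where $[\cdot]_{1/2}$ is the H\"older seminorm of exponent $1/2$.

\begin{Lemma}\label{Lstep}
The children are standard pairs, even with $C/d$ in place of $\e$, and $1/(2d)\le\pi_k\le2/d$. Moreover:
\begin{enumerate}
\item[\rm(i)] $\sum_k|\pi_k-\wt\pi_k|\le CD_0$;
\item[\rm(ii)] $[\log h_k-\log\wt h_k]_{1/2}\le Cd^{-1/2}D_0$;
\item[\rm(iii)] $\|\gamma_k-\wt\gamma_k\|_\infty\le\sup_\theta|G(\theta,\gamma(\theta))-G(\theta,\wt\gamma(\theta))|+Cr/d$;
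\item[\rm(iv)] for interior pairs, the function $\Delta_j$ of the $k$-th children differs from $\Delta_j\circ\psi_k$ by at most $Cr$, and by at most $Cr/d$ if both curves lie in the same region {\rm(M1)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\psi_k'=d^{-1}(1+O(d^{-2}))$ and $\Lip(\log\psi_k')=O(d^{-3})$. The first sentence follows from the chain rule, applied in the coordinates $(s,\log x_1,\log x_2,w)$.

By interpolation $\|\gamma'-\wt\gamma'\|_\infty\le Cr^{1/2}$. Hence
$$
\|\psi_k-\wt\psi_k\|_\infty\le Cr/d^2,\qquad\|\log\psi_k'-\log\wt\psi_k'\|_\infty\le Cr^{1/2}/d^2 .
$$
The first bound and Assumption T(b) give (iii) and (iv). Next,
$$
\log(\pi_kh_k)-\log(\wt\pi_k\wt h_k)=(\log h-\log\wt h)\circ\psi_k+E,
$$
where $\|E\|_\infty\le Cr^{1/2}/d^2$ and $\Lip E\le1$. So $[E]_{1/2}\le Cr^{1/4}/d$, which gives (ii). Since $\log h-\log\wt h$ vanishes somewhere, its supremum norm is at most $D_0$, and (i) follows.
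\end{proof}

Choosing the letter $k$ with probability $\pi_k$ defines a Markov chain $(\o_n)$ on standard pairs. We denote its law by $\PP_\o$ and its transition operator by $P$. The sequence of letters determines a point $y$ with law $\o$. Given the first $n$ letters, $T^ny$ has law $\o_n$. In particular
\begin{equation}\label{gn}
g_n(\o):=\int g\circ T^n\,d\o=\EE_\o\int g\,d\o_n .
\end{equation}
The letters in any one of our four arcs have total probability at least $c$.

\subsection{Quiet and active pairs.}
A standard pair is
\begin{itemize}
\item of \emph{type} $i\in\{1,2\}$ if $\s_is\ge13/2$ and $x_i\le e^{-6}$ along it;
\item of \emph{type} $0$ if $|s|\le1/2$ and, for some $j$, $x_j\le e^{-6}$ along it;
\item \emph{at home} if $|z-(0,1,1,0)|\le\e$ along it.
\end{itemize}
Pairs of type $0$, $1$ or $2$ are \emph{quiet}. All others, including those at home, are \emph{active}. By (M1) and (M2), a child of a quiet pair is active or has the same type. A \emph{run} is a maximal time interval during which the chain is quiet, and a run of type $1$ or $2$ is a \emph{passage}.

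For an interior pair we put $u_j(\o)=-\int\log x_j\,d\o$ and define its \emph{level}
$$
\ell(\o)=3+u_1(\o)+u_2(\o)\ge1 .
$$
The level changes by at most $C$ in one step, and each $u_j$ decreases by at most $5$. In a passage of type $i$, each step lowers $u_i$ by at least $1$ and raises $\ell$, because $\rho>1$. In a run of type $0$ the level decreases. A run which starts at level $\ell$ lasts at most $\ell$ steps.

Let $\tau\ge1$ be the first positive time at which the chain is at home, and let $N$ be the number of active pairs among $\o_0,\dots,\o_{\tau-1}$.

\begin{Lemma}\label{Lhome}
For every interior pair $\o$,
$$
\PP_\o\bigl(\tau\le K\ell(\o),\ N\le K\bigr)\ge c,\qquad \PP_\o(N>t)\le Ce^{-ct}.
$$
\end{Lemma}

\begin{proof}
Along any pair, $|s|$ misses $(1,2)$ or misses $(3,4)$. So on one of the arcs $I_0,I_0'$ the functions $\eta_1,\eta_2$ are constant along the curve, with values in $\{0,1\}$. Call the letters in this arc \emph{calm}, and suppose that a calm letter is chosen at every active pair. It is enough to show that then $N\le K$ and $\tau\le K\ell(\o)$. The first estimate follows from this, and the second from the first and the strong Markov property.

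After one step $\s_is\ge-\e$ for some $i$. This condition persists, since with $b=0$ and $\eta_{i'}=0$ we have $s'=7\s_i\eta_i(1-\xi_i)$. By (M4), $x_i$ then grows geometrically until it is within $C/d$ of $1$, and it stays there. While $x_i\le e^{-11}$, the next pair is quiet, of type $i$ or $0$. So $x_i$ gets close to $1$ within $C\ell(\o)$ steps, of which boundedly many are active.

From the next step on $|s|\le\e$, and (M4) applies to $x_{i'}$ as well. The pairs have type $0$ as long as $x_{i'}\le e^{-6}$, and boundedly many steps later the chain is at home.
\end{proof}

\subsection{Shadowing.}
The next lemma says that a run, however long, expands distances by a bounded factor only.

\begin{Lemma}\label{Lshadow}
There is $C_1>1$ with the following property. Let $\o_n,\wt\o_n$, $0\le n\le t$, be the descendants of two interior pairs along the same word, and suppose that at most $M$ of $\o_0,\dots,\o_{t-1}$ are active. Let $D_\bullet=D$; if all the quiet pairs among them have the same type $i\in\{1,2\}$, we may also take $D_\bullet=D_i$. Then
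$$
\max_{n\le t}D_\bullet(\o_n,\wt\o_n)+\sum_{n\le t}D_0(\o_n,\wt\o_n)\le C_1^{M+1}D_\bullet(\o_0,\wt\o_0),
$$
provided that the right side is at most $1$.
\end{Lemma}

\begin{proof}
Write $D_\bullet=D_0+L$, and use primes for the values after one step. By Lemma~\ref{Lstep} we always have $D_0'\le CD_0$ and $L'\le L+C_0D_0$ for some constant $C_0$. This takes care of the active steps.

Consider a run, and suppose that $D_\bullet$ is less than a small constant, so that both curves lie in the same region (M1) or (M2). In type $i$, the map $G$ contracts $x_{i'}$ by a factor at most $e^{-2}$, and its $s$ and $w$ components do not depend on $z$. The difference of its $x_i$ components is at most $Cx_iL_i^4$. In type $0$, the difference of the $x_j$ components vanishes if $\max x_j\ge1/3$, and is at most $Cx_jL_j^4$ otherwise. In both cases Lemma~\ref{Lstep}(ii) and (iii) give
$$
D_0'\le\tfrac34D_0+C\lambda L .
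$$
Here $\lambda=\max x_i^{1/4}$ in type $i$. In type $0$, $\lambda$ is the sum of $\max x_j^{1/4}$ over those $j$ with $\max x_j<1/3$.

These coordinates grow geometrically, so the sum of $\lambda$ over the run is at most $C$. The quantity $L+4C_0D_0$ is multiplied by at most $1+C\lambda$ in each step, hence by at most $C$ during the run. The displayed inequality then bounds the sum of $D_0$ over the run by $C$ times the initial value of $D_\bullet$.

There are at most $M+1$ runs, so we obtain the estimate with some constant $C_2$ in place of $C_1$, as long as $D_\bullet$ remains small. Taking $C_1$ to be a large multiple of $C_2$ guarantees this by induction.
\end{proof}

In the \emph{synchronous coupling} of two chains, the letters are coupled maximally at each step until they first differ. We then say that the chains \emph{split}.

\begin{Lemma}\label{Lsync}
Let $t\le\tau$ be a stopping time of the first chain, and let $D_\bullet$ be a distance allowed by Lemma~\ref{Lshadow} on $[0,t]$. Put $\delta=D_\bullet(\o_0,\wt\o_0)$. There is a constant $\alpha_0>0$ such that, outside an event of probability $C\delta^{\alpha_0}$, the chains do not split before time $t$ and $D_\bullet(\o_n,\wt\o_n)\le C_1\delta^{1/2}$ for all $n\le t$.
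\end{Lemma}

\begin{proof}
We may assume that $\delta$ is small. Let $M$ be the largest integer with $C_1^M\le\delta^{-1/2}$. As long as the chains have not split and at most $M$ active steps have been made, Lemma~\ref{Lshadow} bounds both $D_\bullet$ and $\sum D_0$ by $C_1\delta^{1/2}$. By Lemma~\ref{Lstep}(i), a split occurs in this period with probability at most $C\delta^{1/2}$. By Lemma~\ref{Lhome}, $\PP(N>M)\le C\delta^c$.
\end{proof}

\section{Aperiodicity}\label{Sphase}

Let $\o$ be an interior pair of type $i\in\{1,2\}$. Let $t_1$ be the first time at which the chain is not of type $i$, and let $t_2\ge t_1$ be the first subsequent time at which it is quiet or at home. We define
$$
\Psi(\o)=\PP_\o(\o_{t_2}\text{ has type }i').
$$

\begin{Proposition}\label{Pphase}
There are $p_1,p_2$ and $\kappa>0$ such that $|\Psi(\o)-p_i|\le Cu_i(\o)^{-\kappa}$ for all interior pairs $\o$ of type $i$. Moreover $c_*\le p_i\le1-c_*$, where $c_*>0$ depends only on the lengths of the four arcs.
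\end{Proposition}

\begin{proof}
Let $M(u)$ and $m(u)$ be the supremum and the infimum of $\Psi$ over the interior pairs of type $i$ with $u_i\ge u$. Their difference $\Omega(u)=M(u)-m(u)$ is nonincreasing. If $u_i(\o)\ge20$, all children of $\o$ have type $i$, so $\Psi(\o)=P\Psi(\o)$. By optional stopping, for large $u$ the values $M(u)$ and $m(u)$ do not change if we restrict to $u\le u_i\le u+5$.

Let $n$ be large and $u\ge n$. Choose $\o,\wt\o$ with $u_i\in[u+5n,u+5n+5]$ at which $\Psi$ is arbitrarily close to $M(u+5n)$ and $m(u+5n)$ respectively. Every descendant $\o_n$ of generation $n$ has $u_i\ge u$ and has probability at least $(2d)^{-n}$. Since $M(u)-\Psi\ge0$ on these descendants,
$$
M(u)-\Psi(\o_n)\le(2d)^n\bigl(M(u)-\Psi(\o)\bigr).
$$
In the same way $\Psi(\wt\o_n)-m(u)\le(2d)^n(\Psi(\wt\o)-m(u))$. By Lemmas~\ref{Lholder} and \ref{Lmeet} below, the descendants can be chosen so that $|\Psi(\o_n)-\Psi(\wt\o_n)|\le Ce^{-cn}$. Therefore
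$$
\Omega(u)\le(2d)^n\bigl(\Omega(u)-\Omega(u+5n)\bigr)+Ce^{-cn}.
$$
Among the values $u=n+5nj$, $0\le j<(4d)^n$, there is one with $\Omega(u)-\Omega(u+5n)\le(4d)^{-n}$. Hence $\Omega(n+5n(4d)^n)\le2^{-n}+Ce^{-cn}$, and so $\Omega(u)\le Cu^{-\kappa}$. This proves the first assertion.

Suppose now that $u_i(\o)$ is large and that the four letters after time $t_1$ are in $I_i$. Then $s$ stays close to $7\s_i$, the coordinate $x_i$ gets close to $1$, and $x_{i'}$ remains tiny. A further letter in $I_{i'}$ produces a pair of type $i'$, and one in $I_0$ produces a pair of type $0$. This gives the bounds on $p_i$.
\end{proof}

Before proving the two lemmas we describe the end of a long passage.

\begin{Lemma}\label{Lexit}
Let $\o$ be an interior pair of type $i$ and of large level $\ell$. The event $\mathcal E=\{t_2-t_1\le\ell/10\}$ has probability at least $1-Ce^{-c\ell}$, and on it the following hold.
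\begin{enumerate}
\item[\rm(a)] Let $t_1\le n\le t_2$. If $\s_{i'}s\ge4$ along $\o_n$, then $\o_{n+1}$ has type $i'$. If $|s|\le1$ along $\o_n$, then $\o_{n+1}$ has type $0$.
\item[\rm(b)] The pair $\o_{t_2}$ has type $i'$ or $0$, and $u_i(\o_{t_2})\le K_0$ for a constant $K_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The probability is estimated by Lemma~\ref{Lhome}, since $t_2-t_1\le N$. A passage can end only because $x_i>e^{-6}$ somewhere. Thus $u_i(\o_{t_1})\le7$ and $u_{i'}(\o_{t_1})\ge\ell-10$. On $\mathcal E$ it follows that $x_{i'}\le e^{-\ell/3}$ along $\o_n$ for $t_1\le n\le t_2$. Then $\xi_{i'}=0$, and (a) follows from \eqref{model}.

As long as $\s_{i'}s\le5$ along $\o_n$, (M4) keeps $x_i$ above $e^{-6}$, so the chain does not return to type $i$. If $\s_{i'}s>5$ somewhere, the next pair has type $i'$ by (a). Finally, the chain is not at home while $x_{i'}$ is tiny. This proves (b).
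\end{proof}

\begin{Lemma}\label{Lholder}
If $\o,\wt\o$ are interior pairs of type $i$ with $u_i\ge u$, then
$$
|\Psi(\o)-\Psi(\wt\o)|\le CD_i(\o,\wt\o)^{\alpha_0}+Ce^{-cu}.
$$
\end{Lemma}

\begin{proof}
We may assume that $u$ is large and $D_i$ is small. Apply Lemma~\ref{Lsync} with $t=t_2$ and $D_\bullet=D_i$. Outside an event of the stated probability, $\mathcal E$ holds for both chains, and their curves are within $1/2$ of each other up to time $n=\min(t_2,\wt t_2)$. At that time one of the two pairs has type $i'$ or $0$. The other then satisfies the corresponding hypothesis of Lemma~\ref{Lexit}(a), so it has the same type at time $n$ or $n+1$. Hence $\o_{t_2}$ and $\wt\o_{\wt t_2}$ have the same type.
\end{proof}

The last lemma is the place where we use that $a$ is not constant.

\begin{Lemma}\label{Lmeet}
Let $n$ be large, and let $\o,\wt\o$ be interior pairs of type $i$ with $u_i\ge6n$ and $|u_i(\o)-u_i(\wt\o)|\le5$. Then they have descendants of generation $n$ with $D_i(\o_n,\wt\o_n)\le Ce^{-cn}$.
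\end{Lemma}

\begin{proof}
All descendants up to generation $n$ have type $i$ and satisfy $x_i\le Ce^{-n}$. The letter $k$ lowers $u_i$ by $a(k/d)+O(\e)$, and the range of $a$ is $[2,4]$. Using three steps, we may therefore assume that $|u_i(\o)-u_i(\wt\o)|\le1/2$.

We now follow the word $kv$ from $\o$ and the word $(k+d/2)v$ from $\wt\o$, where $0\le k<d/2$ and $v$ has length $n'=n-4$. Let $r_l$ and $\Delta^{(l)}$ be the values of $r$ and $\Delta_i$ after $l$ letters of $v$. By (M1) and Lemma~\ref{Lstep}(iii), $r_{l+1}\le r_l/4+Ce^{-n}$, so that
$$
r_l\le C4^{-l}+Ce^{-n},
$$
with $C$ independent of $d$. By Lemma~\ref{Lstep}(ii), the final value of $D_0$ is at most $Ce^{-cn}$. Apply Lemma~\ref{Lstep}(iv) to the second half of $v$. Since the inverse branches contract, the oscillation of $\Delta^{(n')}$ is also at most $Ce^{-cn}$. It remains to choose $k$ and $v$ so that $\Delta^{(n')}$ has a zero.

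Lift $\theta$ to $\R$. The images of the two curves under $T^{n'+1}$ are continuous graphs over $[0,2A]$, where $A=d^{n'+1}/2$. For $t\in[0,A]$, let $\Delta(t)$ be the value of $\log x_i$ on the first graph at $t$ minus its value on the second graph at $t+A$. The restrictions of $\Delta$ to the unit intervals are precisely the functions $\Delta^{(n')}$ for the various choices of $k$ and $v$.

By Lemma~\ref{Lstep}(iv), the letters of $v$ change the values of $\Delta_i$ by $O(1/d)$ in total. The value $t=0$ corresponds to the initial points $\theta=0$ on $\o$ and $\theta=1/2+O(\e)$ on $\wt\o$. Hence
$$
\Delta(0)\ge-\tfrac12+a(0)-a(\tfrac12)-O(\e)>0 .
$$
In the same way $\Delta(A)\le\frac12+a(\frac12)-a(1)+O(\e)<0$. So $\Delta$ vanishes somewhere.
\end{proof}

\section{Return times: the role of the saddles}\label{Stail}

We define $\beta>0$ by \eqref{beta}. In this section we do not assume that $\beta>1$.

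\begin{Proposition}\label{Ptail}
For every interior pair $\o$ we have $\PP_\o(\tau>n)\le C(\ell(\o)/n)^\beta$. If $\o$ is at home, then $\PP_\o(\tau>n)\ge cn^{-\beta}$.
\end{Proposition}

The proof requires two preparatory lemmas. The first is a law of large numbers for one passage.

\begin{Lemma}\label{Llln}
We have $\rho_i=\rho+O(1/d)>1$. If $\o$ is an interior pair of type $i$ and level $\ell$, then outside an event of probability $Ce^{-c\ell^{1/3}}$,
$$
\bigl|u_{i'}(\o_{t_1})-\rho_iu_i(\o)-u_{i'}(\o)\bigr|\le C\ell^{2/3}.
$$
\end{Lemma}

\begin{proof}
Let $\mathcal C_i$ be the set of pairs of type $i$ with $x_1=x_2=0$. It is invariant under the chain. By (M1) and Lemma~\ref{Lstep}, following a common letter multiplies $D_0$ on $\mathcal C_i$ by at most $Cd^{-1/4}$. Moreover, the set of all children of elements of $\mathcal C_i$ has $D_0$-diameter at most $Cd^{-1/4}$. These constants do not depend on $d$. Together with Lemma~\ref{Lstep}(i), this gives $\Lip(P\Phi)\le\frac12\Lip(\Phi)$ for every $D_0$-Lipschitz function $\Phi$ on $\mathcal C_i$.

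So $P^n\Phi$ converges exponentially fast to a constant. In particular $T^n_*\o$ converges weakly to the same measure for all $\o\in\mathcal C_i$, and this is the SRB measure $\nu_i$. The estimate for $\rho_i$ follows from \eqref{rhoi} and (M1). Put $\Phi(\o)=\int(\rho_i\varphi_i+\varphi_{i'})\,d\o$. By \eqref{rhoi} the corresponding constant is $0$. Hence $U=\sum_{n\ge0}P^n\Phi$ is bounded and Lipschitz on $\mathcal C_i$, and $U-PU=\Phi$ there.

For an interior pair $\o$ of type $i$, let $\o^\circ\in\mathcal C_i$ be obtained by setting $x_1=x_2=0$. Put $y=\rho_iu_i+u_{i'}$, so that $Py=y-\Phi$. By Lemma~\ref{Lstep},
$$
\EE\bigl[y(\o_{n+1})-U(\o_{n+1}^\circ)\,\big|\,\o_n\bigr]=y(\o_n)-U(\o_n^\circ)+O\bigl(\max(x_1+x_2)^{1/4}\bigr)
$$
for $n<t_1$, where the maximum is taken along $\o_n$. The sum of these errors over the passage is bounded, because $x_i$ grows and $x_{i'}$ shrinks geometrically. Thus $y(\o_{n\wedge t_1})$ differs by a bounded amount from a martingale with bounded increments. Since $t_1\le\ell$ and $|u_i(\o_{t_1})|\le7$, Azuma's inequality gives the result.
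\end{proof}

Let $Y_0,Y_1,\dots$ be the pairs at which the successive passages before time $\tau$ begin. After the last one we set $Y_k=\partial$, with $\ell(\partial)=0$. There are at most $N+1$ passages. The level increases only in passages and in active steps, so
\begin{equation}\label{crude}
\begin{gathered}
\ell(Y_0)\le C(\ell(\o_0)+N),\qquad\ell(Y_{k+1})\le C(\ell(Y_k)+N),\\
\max_{n\le\tau}\ell(\o_n)\le C\bigl(\ell(\o_0)+N+\max_k\ell(Y_k)\bigr).
\end{gathered}
\end{equation}
A pair of type $i$ is \emph{regular} if $u_{i'}\le K_0$. In that case $\ell=u_i+O(1)$.

\begin{Lemma}\label{Lpassage}
Start the chain at an interior pair $Y_0$ of type $i$ and of large level $\ell$. Outside an event of probability $Ce^{-c\ell^{1/3}}$, either $\ell(Y_1)\le\ell^{2/3}$, or $Y_1=\o_{t_2}$ is regular of type $i'$. If $Y_0$ is regular, then the second alternative has probability $p_i+O(\ell^{-\kappa})$, and in it $\ell(Y_1)=\rho_i\ell+O(\ell^{2/3})$.
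\end{Lemma}

\begin{proof}
Discard the event $N>\ell^{1/2}$ and the exceptional event of Lemma~\ref{Llln}. Then Lemma~\ref{Lexit} applies. If $\o_{t_2}$ has type $0$, the run which starts there ends at a bounded level, and so $\ell(Y_1)\le C(1+N)\le\ell^{2/3}$. Otherwise $Y_1=\o_{t_2}$ is regular of type $i'$, and $\ell(Y_1)=u_{i'}(\o_{t_1})+O(1+N)$. We conclude by Lemma~\ref{Llln} and Proposition~\ref{Pphase}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ptail}]
By \eqref{beta} there are $c_1,c_2>0$ with $c_i=p_i\rho_i^\beta c_{i'}$ for $i=1,2$. Fix $0<\kappa'<\min(\kappa,1/3,\beta/3)$ and a large constant $A$. Put $H(\partial)=0$ and
$$
H(Y)=\begin{cases}c_i\bigl(\ell(Y)^\beta+\ell(Y)^{\beta-\kappa'}\bigr)&\text{if $Y$ is regular of type }i,\\ A\,\ell(Y)^\beta&\text{if $Y$ is not regular.}\end{cases}
$$
Let $\ell=\ell(Y_0)$ tend to infinity. If $Y_0$ is regular, Lemma~\ref{Lpassage}, \eqref{crude} and Lemma~\ref{Lhome} give
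$$
\EE\,H(Y_1)\le c_i\bigl(\ell^\beta+\rho_i^{-\kappa'}\ell^{\beta-\kappa'}\bigr)+o(\ell^{\beta-\kappa'}).
$$
If $Y_0$ is not regular, they give $\EE\,H(Y_1)\le C\ell^\beta+A\,o(\ell^\beta)$, with $C$ independent of $A$, and we take $A=2C$. In both cases $\EE\,H(Y_1)\le H(Y_0)$ for large $\ell$. For bounded $\ell$ the expectation is bounded. Thus $\EE\,H(Y_1)\le H(Y_0)+C$ in all cases.

The number of passages has bounded expectation. So optional stopping gives $\PP_\o(\max_kH(Y_k)\ge t)\le C\ell(\o)^\beta/t$. By \eqref{crude},
\begin{equation}\label{maxlevel}
\PP_\o\bigl(\max_{n\le\tau}\ell(\o_n)\ge t\bigr)\le C(\ell(\o)/t)^\beta .
\end{equation}

We now pass from levels to times. It suffices to treat $n=2^J\ell(\o)$ with $J\ge1$. Let $\varsigma_j$ be the first time at which the level is at least $2^j\ell(\o)$. Before time $\varsigma_{j+1}$, each block of $K2^{j+1}\ell(\o)$ steps leads home with probability at least $c$, by Lemma~\ref{Lhome}. If $\tau>n$, then either $\varsigma_J<\tau$, or for some $j<J$ we have $\varsigma_j<\tau$ and $\min(\varsigma_{j+1},\tau)-\varsigma_j>\frac13n2^{(j-J)/2}$. By \eqref{maxlevel},
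$$
\PP_\o(\tau>n)\le C2^{-J\beta}+C\sum_{j<J}2^{-j\beta}\exp\bigl(-c2^{(J-j)/2}\bigr)\le C2^{-J\beta}.
$$

For the lower bound, start at home. Many letters in $I_1$, followed by one in $I_2$, lead to a regular pair of type $2$ without visiting home. So with probability at least $c$ we reach a regular pair whose level exceeds any fixed large constant. From there we ask for the second alternative of Lemma~\ref{Lpassage} $2k$ times in succession. The levels grow geometrically, so the errors in that lemma are summable. Hence, with probability at least $c(p_1p_2)^k$, the level exceeds $c(\rho_1\rho_2)^k$ before time $\tau$. Then $\tau\ge c(\rho_1\rho_2)^k$, and the bound follows from \eqref{beta}.
\end{proof}

\section{Decay of correlations}\label{Sdecay}

In this section $\beta>1$ and $q\in(1,\beta)$. All observables have $\alpha$-H\"older norm at most $1$, and constants may depend on $q$, $\alpha$ and $r_0$. By Proposition~\ref{Ptail}, $\EE_\o\tau^q\le C\ell(\o)^q$.

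\subsection{Coupling.}
We recall the notation $g_n$ from \eqref{gn}.

\begin{Proposition}\label{Pcouple}
For all interior pairs $\o,\wt\o$,
$$
|g_n(\o)-g_n(\wt\o)|\le C\bigl(\ell(\o)+\ell(\wt\o)\bigr)^qn^{-q}.
$$
Moreover the two chains can be coupled so that, almost surely, their letters eventually agree and $D(\o_n,\wt\o_n)\to0$.
\end{Proposition}

\begin{proof}
The set of pairs at home has $D$-diameter at most $\delta_*=Cd^{-1/8}$, with $C$ independent of $d$. We say that $(\o,\wt\o)$ is \emph{ready} if $\o$ is at home and $\delta:=D(\o,\wt\o)\le\delta_*$.

From a ready position we perform a \emph{round}. We run the synchronous coupling until the time $\tau$ of the first chain. If by that time the chains split or $D$ exceeds $\delta_*$, we say that the round \emph{fails}, and from that moment we run the chains independently until both are at home at the same time. In either case the round ends in a ready position. At the moment of a failure both levels are at most $C\tau$. So, by Lemma~\ref{Lsimult} below, the length of a round has bounded $q$-th moment, for every $q<\beta$.

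In a ready position both curves lie in the region (M3), where $G$ does not depend on $z$. By Lemma~\ref{Lstep}, a common first letter multiplies $D$ by at most $\vartheta=Cd^{-1/4}$. By Lemma~\ref{Lshadow}, as long as there is no split,
\begin{equation}\label{excursion}
D(\o_n,\wt\o_n)\le C_1^{N+1}\vartheta\delta\qquad(1\le n\le\tau),
\end{equation}
provided that the right side is at most $1$. Choose $\alpha_1\in(0,\alpha_0]$ with $\EE\,C_1^{\alpha_1(N+1)}\le C$. By Lemma~\ref{Lsync} and Markov's inequality, the round fails with probability at most $C\delta^{\alpha_1}+C(\vartheta\delta/\delta_*)^{\alpha_1}$. The value $\delta'$ of $D$ at the end of the round therefore satisfies
$$
\EE\,(\delta')^{\alpha_1}\le C(\delta_*^{\alpha_1}+\vartheta^{\alpha_1})\,\delta^{\alpha_1}\le\tfrac12\delta^{\alpha_1}.
$$
Here we used that $\alpha_1$ and $C$ come from Section~\ref{Spairs}, so they do not depend on $d$.

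Now start from arbitrary interior pairs, and put $\ell=\ell(\o)+\ell(\wt\o)$. Run the chains independently until the first time $n_0$ at which both are at home, and then perform rounds, ending at times $n_1<n_2<\cdots$. Let $B_k$ be the largest value of $D$ in the $k$-th round if that round succeeds, and let $B_k=1$ if it fails. The estimates above give, for $q<q_1<\beta$,
$$
\EE\,B_k^{\alpha_1}\le C2^{-k},\qquad \EE\,n_k^{q_1}\le C(\ell+k)^{q_1}.
$$
The second assertion follows from the Borel--Cantelli lemma. For the first, note that $|\int g\,d\o_n-\int g\,d\wt\o_n|\le CB_k^\alpha$ during the $k$-th round. By H\"older's inequality,
\begin{align*}
|g_n(\o)-g_n(\wt\o)|&\le2\PP(n_0>n)+C\sum_{k\ge1}\EE[B_k^\alpha;\,n_k>n]\\
&\le C\sum_{k\ge0}2^{-ck}\,\PP(n_k>n)^{q/q_1}\le C\ell^qn^{-q}.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{Lsimult}
For independent chains starting at interior pairs $\o,\wt\o$, the first positive time at which both are at home has $q$-th moment at most $C(\ell(\o)+\ell(\wt\o))^q$.
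\end{Lemma}

\begin{proof}
Run each chain until it is at home, and let $O_0=|\tau-\wt\tau|$. Suppose that the chains have been stopped at home, at times which differ by $O_j$. If $O_j=0$ we are done, and we set $O_{j+1}=0$. Otherwise we run the chain which is behind until it is at home at a time no earlier than the other one, and we let $O_{j+1}$ be the new difference. The required time is at most $\max(\tau,\wt\tau)+\sum_{j\ge1}O_j$.

The number $O_{j+1}$ is bounded by the length of an excursion from home which begins at one of $O_j$ possible times. Also, letters in $I_0$ keep a chain at home. Hence, conditionally on the past,
$$
\EE\,O_{j+1}^q\le CO_j,\qquad\PP(O_{j+1}=0)\ge c^{O_j}.
$$
Choose $t_0$ with $Ct\le t^q/2$ for $t\ge t_0$, and then $A$ with $Ac^{t_0}\ge2Ct_0$. Put $H(t)=t^q+A$ for $t\ge1$, and $H(0)=0$. Then $\EE\,H(O_{j+1})$ is at most $A(1-c^{t_0}/2)$ if $1\le O_j\le t_0$, and at most $O_j^q/2+A$ if $O_j>t_0$. So $\EE\,H(O_{j+1})\le\lambda H(O_j)$ for a constant $\lambda<1$. We conclude by Minkowski's inequality.
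\end{proof}

\subsection{Proof of Theorem B}

\noindent\emph{The invariant measure.} The space of standard pairs is compact for $D_0$, and the chain is Feller by Lemma~\ref{Lstep}. Start the chain at home. If $\ell(\o_n)>L$ with $L$ large, the last visit home took place $j\ge cL$ steps earlier. So Proposition~\ref{Ptail} gives
$$
\PP(\ell(\o_n)>L)\le C\sum_{j\ge cL}j^{-\beta}\le CL^{1-\beta}.
$$
A limit point $\Pi$ of the Ces\`aro averages of the laws of $\o_n$ is therefore stationary, is carried by interior pairs, and satisfies
\begin{equation}\label{Pitail}
\Pi(\ell>L)\le CL^{1-\beta}.
\end{equation}
We define $\mu=\int\o\,d\Pi(\o)$, which is $T$-invariant. We write $\PP_\Pi$ for the stationary chain and $\mu(g)=\int g\,d\mu$.

\medskip\noindent\emph{Tails.} Put $\Theta(n)=\PP_\Pi(\tau>n)$. Since $\tau$ is almost surely finite, the pairs at home have positive $\Pi$-measure. By stationarity and Proposition~\ref{Ptail},
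\begin{equation}\label{kac}
\PP_\Pi(\tau=n)=\PP_\Pi(\o_0\text{ is at home},\ \tau\ge n)\approx n^{-\beta},\qquad\Theta(n)\approx n^{1-\beta}.
\end{equation}
The pairs whose curves meet $\wh X$ have level at most a constant $L_0$. By Lemma~\ref{Lhome},
\begin{equation}\label{low}
\PP_\Pi\bigl(\tau>n,\ \ell(\o_n)\le L_0\bigr)\le C\,\PP_\Pi(n<\tau\le n+KL_0)\le Cn^{-\beta}.
\end{equation}
Extend $\wh\tau$ to $X$ as the first positive entrance time in $\wh X$. Curves at home lie in $\wh X$. By \eqref{low} and Proposition~\ref{Ptail},
$$
0\le\Theta(n)-\mu(\wh\tau>n)\le C\sum_{j=1}^nj^{-\beta}(n-j+1)^{-\beta}\le Cn^{-\beta}.
$$
The invariance of $\mu$ gives $\Sigma_n=\mu(\wh\tau>n+1)$. Hence $\Sigma_n=\Theta(n)+O(n^{-\beta})$. In particular the nonincreasing sequence $\Sigma_n$ satisfies $\Sigma_n\approx n^{1-\beta}$.

\medskip\noindent\emph{Convergence from home.} Fix a pair $\o_*$ at home and put $\bar g_n=g_n(\o_*)$. Applying Proposition~\ref{Pcouple} to $\o_*$ and its children, we get
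\begin{equation}\label{gbar}
|g_n(\o)-\bar g_n|\le C\ell(\o)^qn^{-q},\qquad|\bar g_{n+1}-\bar g_n|\le Cn^{-q}.
\end{equation}
We have $\mu(g)=\EE_\Pi g_0(\o_n)$. Decomposing according to $\tau$ gives
$$
\bar g_n-\mu(g)=\Theta(n)\bar g_n-\EE_\Pi[g_0(\o_n);\tau>n]+\sum_{l=1}^n\EE_\Pi[\bar g_n-g_{n-l}(\o_l);\tau=l].
$$
By \eqref{gbar}, the integrand in the sum is $O(ln^{-q})$ for $l\le n/2$ and $O((n-l+1)^{1-q})$ for $l>n/2$. By \eqref{kac}, the sum is at most $Cn^{-q}\sum_{l\le n}l^{1-q}$. This is $O(F_q(n))$ up to a logarithm. Here and below, logarithms are absorbed by increasing $q$. Taking $q$ close to $\beta$, we obtain
\begin{equation}\label{home1}
|\bar g_n-\mu(g)|\le Cn^{1-\beta}.
\end{equation}
If $g$ is supported in $\wh X$, then \eqref{low} bounds the second term of the decomposition, and \eqref{home1} allows us to replace $\bar g_n$ by $\mu(g)$ in the first. Thus
\begin{equation}\label{home2}
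\bar g_n-\mu(g)=\Theta(n)\mu(g)+O(F_q(n)).
\end{equation}

\medskip\noindent\emph{Correlations.} Let $j=\lceil A\log n\rceil$. The points of $\o_0$ which follow a given word of length $j$ form an arc of length at most $C(2/d)^j$. Let $f_{(j)}$ be the value of $f$ at an endpoint of this arc. For $A$ large, $f$ differs from $f_{(j)}$ by $O(n^{-\beta})$ on the arc, so
\begin{equation}\label{cov}
\Cov(f,g\circ T^n)=\EE_\Pi\bigl[f_{(j)}\bigl(g_{n-j}(\o_j)-\mu(g)\bigr)\bigr]+O(n^{-\beta}).
\end{equation}
For $q>\beta-1$, \eqref{gbar} and \eqref{Pitail} give
$$
\EE_\Pi|g_{n-j}(\o_j)-\bar g_{n-j}|\le C\int\min\bigl(1,(\ell/n)^q\bigr)\,d\Pi\le Cn^{1-\beta}.
$$
Together with \eqref{home1}, this proves (ii).

Suppose that $f$ and $g$ are supported in $\wh X$. If $f_{(j)}\ne0$, then $\ell(\o_0)\le L_0$ and $\ell(\o_j)\le C\log n$. By \eqref{gbar} we then have $g_{n-j}(\o_j)=\bar g_n+O(n^{-q}\log^qn)$. Substituting this and \eqref{home2} in \eqref{cov}, we get
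$$
\Cov(f,g\circ T^n)=\Theta(n)\mu(f)\mu(g)+O(F_q(n)),
$$
which proves (iii).

\medskip\noindent\emph{The basin.} By (ii), $\mu$ is ergodic. Hence $\Pi$-almost every pair gives full measure to the basin of $\mu$. In the coupling of Proposition~\ref{Pcouple}, the two sequences of letters determine points with laws $\o$ and $\wt\o$. Their orbits are asymptotic, because the letters eventually agree, the curves converge, and the inverse branches contract. So all interior pairs give the same measure to the basin, namely $1$. Lebesgue measure is an average of horizontal circles, and almost all of these are interior pairs.

\medskip\noindent\emph{Lyapunov exponents.} The tangent direction to the curves has exponent at least $\log(d/2)$. Let $\o=(\gamma,h)$ be a child which is at home, and let $v$ be a unit vector tangent to $Z$. For small $t$, $(\gamma+tv,h)$ is a standard pair. Fix a sequence of letters, let $n_k$ be the $k$-th return time home, and let $N_k$ be the number of active steps in the $k$-th excursion. We apply \eqref{excursion} $k$ times and let $t\to0$. This shows that, modulo the tangent direction to the curve,
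$$
\|DT^{n_k}v\|\le C\prod_{l\le k}\bigl(\vartheta C_1^{N_l+1}\bigr)^4 .
$$
By Lemma~\ref{Lhome}, almost surely $\limsup k^{-1}\sum_{l\le k}N_l\le C$, with $C$ independent of $d$. By Proposition~\ref{Ptail}, $\limsup n_k/k<\infty$. Since $\vartheta\to0$ as $d\to\infty$, all the exponents of the quotient cocycle are negative. This completes the proof of (i).\qed

\section{Open sets of maps and of diffeomorphisms}

\subsection{Proof of Theorem A}

\noindent\emph{Normalization.} Fix $R$ and $d$ as in Theorem B, and let $T\in\mathcal F$ be $C^3$-close to $T_\rho$. The function $x_j\circ T$ vanishes on $\{x_j=0\}$, so $(x_j\circ T)/x_j$ is $C^2$-close to the corresponding positive function of the model. Thus Assumption T(a) holds, with functions as $C^2$-close to those of the model as we wish.

Let $T_Z$ be the $Z$-component of $T$. On functions $\phi:Z\to\R$ consider the operator
$$
\mathcal G\phi(z)=d^{-1}\bigl[\phi\bigl(T_Z(\phi(z),z)\bigr)-\varphi_0(\phi(z),z)\bigr].
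$$
On the unit ball of $C^{1,1}$ it satisfies $\|\mathcal G\phi\|_{C^{1,1}}\le Cd^{-1}(\|\phi\|_{C^{1,1}}+\|\varphi_0\|_{C^2})$, and it contracts the uniform distance by $C/d$. Here $C$ does not depend on $d$, which we may take large. So $\mathcal G$ has a fixed point $\phi$ with $\|\phi\|_{C^{1,1}}\le\|\varphi_0\|_{C^2}$. By interpolation, $\phi$ depends continuously on $T$ in the $C^1$ norm.

The graph $\theta=\phi(z)$ is mapped into itself. In the coordinates $(\theta-\phi(z),z)$ the map therefore satisfies Assumption T(c). It also satisfies (a) and (b) if $T$ is close enough to $T_\rho$. This change of coordinates preserves Lebesgue measure, the sets $\wh X$ and the H\"older classes.

\medskip\noindent\emph{Continuity of the exponent.} We claim that $p_i$ and $\rho_i$ are continuous on the set of maps satisfying Assumption T for some $\rho\in R$, with the $C^1$ topology on the functions in T(a). The descendants of a fixed pair up to a fixed generation, and their probabilities, depend continuously on the map. For $\rho_i$ the claim then follows from the uniform convergence of $P^n$ in Lemma~\ref{Llln}.

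For $p_i$, fix a regular pair $\o$ of type $i$ and of large level $\ell$. On the event $\mathcal E$ of Lemma~\ref{Lexit} we have $t_2\le2\ell$. The argument of Lemma~\ref{Lholder} applies equally to the two chains defined by two nearby maps. It shows that, for sufficiently close maps, the values of $\Psi(\o)$ differ by at most $Ce^{-c\ell}$. Since $|\Psi(\o)-p_i|\le C\ell^{-\kappa}$ uniformly, $p_i$ is continuous. Hence $\beta$ is continuous.

\medskip\noindent\emph{Choice of the parameter.} Take
$$
R=\bigl[(1-c_*)^{-1/\beta_0},\ c_*^{-1/\beta_0}\bigr],
$$
where $c_*$ is the constant of Proposition~\ref{Pphase}, which depends neither on $R$ nor on $d$. For the model we have $\rho_1=\rho_2=\rho$. So $\beta(T_\rho)\ge\beta_0$ at the left endpoint of $R$, and $\beta(T_\rho)\le\beta_0$ at the right endpoint. Choose $\rho$ with $\beta(T_\rho)=\beta_0$, and let $\mathcal U$ be a small neighborhood of $T_\rho$ on which $\beta>1$. Theorem B applies to every element of $\mathcal U$.\qed

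\subsection{Proof of Theorem C}

Take $\beta_0\in J$, and shrink $\mathcal U$ so that $\beta(\mathcal U)\subset J$. Write $w=(w_1,w_2,w_3)\in\R\times\mathbb C\times\R^{m-7}$. With $s',x_j'$ as in \eqref{model} and $\iota\in\{0,1\}$, define
\begin{multline*}
F(\theta,z)=\bigl(d\theta,\ s'\pm tw_1,\ x_1'+tx_1,\ x_2'+tx_2,\\
ts,\ te^{2\pi\mathrm i\theta}+t^2e^{2\pi\mathrm i\iota\theta}w_2,\ tw_3\bigr).
\end{multline*}
For small $t>0$ we have $F\in\mathcal U$. Moreover $F$ is an embedding. Indeed, from the image we recover smoothly, in this order: $\theta$ and $w_2$, as for the solenoid; then $s$ and $w_3$; then $x_j$, because $x_j'$ depends only on $(\theta,s,x_j)$ and is nondecreasing in $x_j$; and finally $w_1$.

Near $x_j=0$ the function $x_j'$ is linear in $x_j$, and the other components do not depend on $x_j$. So $F$ extends by reflection to an equivariant embedding of $X^\pm=\TT\times[-8,8]\times[-2,2]^2\times W$ into its own interior. We identify $X^\pm$ with a tubular neighborhood in $\R^m$ of a round circle $\mathcal S=\{z=0\}$ contained in the fixed subspace $\R^{m-2}$.

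The restriction $F|_{\mathcal S}$ does not depend on the sign or on $\iota$. It is isotopic in $\R^{m-2}$ to the inclusion, since $m-2\ge4$. After this isotopy, the uniqueness of equivariant tubular neighborhoods \cite[Chapter VI]{Br} makes $F$ equivariantly isotopic to its normal derivative along $\mathcal S$, which is a loop in $GL(m-3)\times(0,\infty)^2$. We choose the sign so that the loop has positive determinant. Changing $\iota$ changes its class in $\pi_1(GL^+(m-3))=\mathbb Z_2$, so we can also make it contractible. Then $F$ is equivariantly isotopic to the inclusion.

By the equivariant isotopy extension theorem, $F$ extends to a compactly supported equivariant diffeomorphism of $\R^m$, which preserves each quadrant. In case (b) we place it in an equivariant chart. In case (a) we place its restriction to $\{x_1,x_2\ge0\}$ in a chart at the corner. In both cases we extend it by the identity. Every nearby diffeomorphism in the given space preserves the two faces and maps $X$ into itself. Its restriction to $X$ belongs to $\mathcal U$, and Theorem A applies.\qed

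\begin{thebibliography}{MMPP}

\bibitem[AGH]{AGH} N. Abbasi, M. Gharaei and A. J. Homburg,
Iterated function systems of logistic maps: synchronization and intermittency,
{\it Nonlinearity}, {\bf 31} (2018), 3880--3913

\bibitem[AR]{AR} P. Ashwin and A. M. Rucklidge,
Cycling chaos: its creation, persistence and loss of stability in a model of nonlinear magnetoconvection,
{\it Physica D}, {\bf 122} (1998), 134--154

\bibitem[BBM]{BBM} P. B\'alint, O. Butterley and I. Melbourne,
Polynomial decay of correlations for flows, including Lorentz gas examples,
{\it Comm. Math. Phys.}, {\bf 368} (2019), 55--111

\bibitem[Br]{Br} G. E. Bredon,
{\it Introduction to Compact Transformation Groups}, Academic Press, 1972

\bibitem[BMT]{BMT} H. Bruin, I. Melbourne and D. Terhesiu,
Sharp polynomial bounds on decay of correlations for multidimensional nonuniformly hyperbolic systems and billiards,
{\it Ann. H. Lebesgue}, {\bf 4} (2021), 407--451

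\bibitem[Bu]{Bu} S. Burgos,
Decay of correlations for some non-uniformly hyperbolic attractors, arXiv:2304.09985

\bibitem[CD]{CD} G. Choquet and J. Deny,
Sur l'\'equation de convolution $\mu=\mu*\sigma$,
{\it C. R. Acad. Sci. Paris}, {\bf 250} (1960), 799--801

\bibitem[DFG]{DFG} M. Dellnitz, M. Field, M. Golubitsky, A. Hohmann and J. Ma,
Cycling chaos,
{\it IEEE Trans. Circuits Systems I}, {\bf 42} (1995), 821--823

\bibitem[Do]{Do} D. Dolgopyat,
On dynamics of mostly contracting diffeomorphisms,
{\it Comm. Math. Phys.}, {\bf 213} (2000), 181--201

\bibitem[EMV]{EMV} P. Eslami, I. Melbourne and S. Vaienti,
Sharp statistical properties for a family of multidimensional nonMarkovian nonconformal intermittent maps,
{\it Adv. Math.}, {\bf 388} (2021), 107853

\bibitem[Go]{Go} S. Gou\"ezel,
Sharp polynomial estimates for the decay of correlations,
{\it Israel J. Math.}, {\bf 139} (2004), 29--65

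\bibitem[HKR]{HKR} A. J. Homburg, C. Kalle, M. Ruziboev, E. Verbitskiy and B. Zeegers,
Critical intermittency in random interval maps,
{\it Comm. Math. Phys.}, {\bf 394} (2022), 1--37

\bibitem[HV]{HV} H. Hu and S. Vaienti,
Lower bounds for the decay of correlations in non-uniformly expanding maps,
{\it Ergodic Theory Dynam. Systems}, {\bf 39} (2019), 1936--1970

\bibitem[Il]{Il} Yu. Ilyashenko,
Thick attractors of boundary preserving diffeomorphisms,
{\it Indag. Math.}, {\bf 22} (2011), 257--314

\bibitem[KZ]{KZ} C. Kalle and B. Zeegers,
Decay of correlations for critically intermittent systems, arXiv:2206.07601

\bibitem[Ka]{Ka} I. Kan,
Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin,
{\it Bull. Amer. Math. Soc.}, {\bf 31} (1994), 68--74

\bibitem[Ke]{Ke} H. Kesten,
Random difference equations and renewal theory for products of random matrices,
{\it Acta Math.}, {\bf 131} (1973), 207--248

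\bibitem[Li]{Li} T. Lindvall,
{\it Lectures on the Coupling Method}, Wiley, 1992

\bibitem[MMPP]{MMPP} I. MacPhee, M. Menshikov, D. Petritis and S. Popov,
A Markov chain model of a polling system with parameter regeneration,
{\it Ann. Appl. Probab.}, {\bf 17} (2007), 1447--1473

\bibitem[PSS]{PSS} Ya. Pesin, S. Senti and F. Shahidi,
Area preserving surface diffeomorphisms with polynomial decay of correlations are ubiquitous, preprint (2020)

\bibitem[Sr]{Sr} O. Sarig,
Subexponential decay of correlations,
{\it Invent. Math.}, {\bf 150} (2002), 629--653

\bibitem[Yo]{Yo} L.-S. Young,
Recurrence times and rates of mixing,
{\it Israel J. Math.}, {\bf 110} (1999), 153--188

\end{thebibliography}
\end{document}
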